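\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\isom}{\mathfrak{isom}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Quaternionic K\"ahler orbifolds and symmetry rank]
{Positive quaternionic K\"ahler orbifolds and symmetry rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
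A positive quaternionic K\"ahler orbifold of dimension $4m$ with symmetry
rank greater than $\frac m2+2$ is finitely covered by a quaternionic K\"ahler
quotient of a quaternionic projective space by a torus. The bound is sharp for
every $m\ge3$. We deduce the classification of compact simply connected
$3$-Sasakian manifolds in the same range.
\end{abstract}
\maketitle

\section{Introduction}

A Riemannian orbifold $M$ of dimension $4m$, $m\ge2$, is \emph{quaternionic
K\"ahler} if $\End(TM)$ has a parallel subbundle which is locally spanned by
anticommuting orthogonal almost complex structures $I_1,I_2,I_3=I_1I_2$. We
call $M$ \emph{positive} if it is compact and connected and has positive scalar
curvature. Its \emph{symmetry rank}, $\rank(M)$, is the rank of its isometry
group.

For smooth $M$, LeBrun and Salamon \cite{LS} conjectured that $M$ is a symmetric
space. Bielawski \cite{Bi} showed that symmetry rank $m+1$ characterizes
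$\HH P^m$ and $Gr_2(\C^{m+2})$. Fang \cite{Fa} reached the same conclusion from
$\rank(M)\ge\frac m2+3$, and Kim \cite{Ki} from
$\rank(M)\ge\lfloor\frac m2\rfloor+3$. Building on \cite{BWW}, Occhetta, Romano,
Sol\'a Conde and Wi\'sniewski \cite{ORSW} proved the conjecture when
$\rank(M)\ge\max(2,\frac{m-3}2)$. The case $m\le14$ is treated in \cite{DGLS},
and proofs of the whole conjecture appear in the recent preprints
\cite{OA,HLW,Ye} (see also \cite{Fu}).

For orbifolds the conjecture is false in every dimension. The quaternionic
K\"ahler quotients of $\HH P^{m+l}$ by $l$-dimensional tori give infinitely
many examples which are not locally symmetric \cite{GL}, and infinitely many
of them are leaf spaces of smooth $3$-Sasakian manifolds \cite{BGM1}. In this
setting, the classifications by symmetry rank that we know of all assume the
maximal rank $m+1$. They are due to Bielawski \cite{Bi} for $3$-Sasakian
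manifolds, to Calderbank and Singer \cite{CS} for orbifolds of dimension four,
and to Namikawa \cite{Na} for conical symplectic varieties with a projective
symplectic resolution.

We show that about half of the maximal rank is enough. This extends Fang's
theorem to all positive orbifolds, with the best possible bound.

\begin{thm}\label{main}
Let $M$ be a positive quaternionic K\"ahler orbifold of dimension $4m$. Then
$\rank(M)\le m+1$. If
\[
\rank(M)>\frac m2+2,
\]
then the universal orbifold cover $\widetilde M$ is, up to scale, a
quaternionic K\"ahler quotient of $\HH P^{m+l}$ by a torus of some dimension
$l\ge0$. In particular $\rank(\widetilde M)=m+1$.
\end{thm}

Nothing is assumed about the singularities. The bound is sharp for every
$m\ge3$, because the simply connected Grassmannian $\widetilde{Gr}_4(\R^{m+4})$
has symmetry rank $\lfloor\frac m2\rfloor+2<m+1$.

We say that $M$ is \emph{toric} if $\rank(\widetilde M)=m+1$. Theorem
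\ref{toric} shows that this is equivalent to the conclusion of Theorem
\ref{main}. Fang's proof computes $\pi_2(M)$ and then applies the strong
rigidity theorem of \cite{LS}, which fails for orbifolds. We keep his induction
over fixed point sets of circles, but use it to construct the missing Killing
fields. This rests on the next two results.

The complexified normal bundle of a quaternionic suborbifold has the form
$V\otimes H$, where $V$ is an instanton bundle (see Section 2). We call a bundle
with connection \emph{locally abelian} if its holonomy algebra is abelian.

\begin{thm}\label{ext}
Let $N$ be a quaternionic suborbifold, of dimension at least $8$, of a positive
quaternionic K\"ahler orbifold $M$. If $N$ is toric and $V$ is locally abelian,
then $M$ is toric.
\end{thm}

\begin{thm}\label{split}
Let a torus $T$ of rank $r$ act isometrically, with finite kernel, on a toric
positive quaternionic K\"ahler orbifold. Then every $T$-equivariant instanton
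bundle of rank at most $r-2$ is locally abelian.
\end{thm}

To prove Theorem \ref{ext} we extend contact vector fields from the twistor
space of $N$ to its formal neighbourhood, and then show that they converge.
The extension step is modelled on the proof of Horrocks' splitting criterion
\cite[I.2.3]{OSS}. Theorem \ref{split} is an analogue of Kaneyama's theorem on
equivariant bundles over $\C P^n$ \cite{Ka}. It is proved by comparing the sign
of a characteristic class with its values at fixed points. Together, the two
theorems give the inductive step of Theorem \ref{main}, except when all the
relevant fixed point sets have codimension $4$. That case is settled in
Section 3.

Theorem \ref{main} also has a consequence for smooth manifolds.

\begin{cor}\label{sasaki}
Let $S$ be a compact simply connected $3$-Sasakian manifold of dimension $4m+3$
whose group of $3$-Sasakian automorphisms has rank greater than $\frac m2+2$.
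Then $S$ is a $3$-Sasakian quotient of a round sphere by a torus. If $m\ge4$,
then $S$ is the round sphere or one of the circle quotients
$S(p_1,\dots,p_{m+2})$ of \cite{BGM1}.
\end{cor}

When $M$ itself is smooth, Theorem \ref{main} and \cite{Bi} give back the
theorems of Fang and Kim. The new cases are the singular orbifolds and the
non-regular $3$-Sasakian manifolds, which the LeBrun--Salamon conjecture does
not cover. None of the 2026 preprints is used below.

\section{Preliminaries}

In order to work with fixed point sets, we allow the local groups of an
orbifold to act ineffectively. Bundles, coverings and fundamental groups are
taken in the orbifold sense. Isometries refer to the underlying effective
orbifolds. A \emph{suborbifold} is closed and connected, and is given in each
chart by a submanifold invariant under the local group. It keeps the ambient
local groups.

Throughout, $M$ is a positive quaternionic K\"ahler orbifold of dimension $4m$,
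scaled to have the scalar curvature of $\HH P^m=S^{4m+3}/Sp(1)$. Its metric is
Einstein, hence real analytic, and $\pi_1(M)$ is finite by Myers' theorem. We
use two forms of \emph{analytic continuation}. They are proved by continuation
along paths, chart by chart, as for manifolds \cite[II.10, VI.6]{KN}.
\begin{itemize}
\item On a simply connected orbifold, a local parallel section for an analytic
connection extends globally. This applies to Killing fields $\xi$, since the
pairs $(\xi,\nabla\xi)$ are the parallel sections of the Kostant connection.
\item A local isometry between complete, simply connected, effective analytic
Riemannian orbifolds extends to a global isometry.
\end{itemize}

We refer to \cite{Sa,Sw,BG} for the following constructions. The Swann bundle
$\pi:X\to M$ is the hyperk\"ahler cone, without its vertex, over a compact
$3$-Sasakian orbifold. Its Euler field $e$ satisfies $\nabla e=\mathrm{id}$, and
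$e,I_1e,I_2e,I_3e$ generate an action of $\HH^*$. We always regard $M$ as the
quotient orbifold $X/\HH^*$, even if $-1$ acts trivially. The bundles $E$ and $H$
with $TM_\C=E\otimes H$ are then globally defined.

The twistor space is $p:Z=X/\C^*\to M$. Sections of the line bundle $\cO(j)$ on
$Z$ are the $I_1$-holomorphic functions of degree $j$ on $X$. The contact
distribution is $p^*E\otimes\cO(1)$, and the contact line bundle is $L=\cO(2)$.
Since $L$ is positive, the space underlying $Z$ is a normal projective variety.
Multiplication by the quaternion $j$ induces the antiholomorphic real structure
of $Z$. A \emph{twistor line} is a fibre $\C P^1$ of $p$ over a point of a chart.

Let $\Omega=\sum\omega_a\wedge\omega_a$ be the Kraines form. There are constants
$c_H,c_E>0$ such that, for real $2$-forms $\theta$,
\begin{equation}\label{sign}
\theta\wedge\theta\wedge\Omega^{m-1}=
\begin{cases}
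\ \ c_H|\theta|^2\,\mathrm{vol},&\theta\in S^2H,\\
-c_E|\theta|^2\,\mathrm{vol},&\theta\in S^2E
\end{cases}
\end{equation}
(cf.\ \cite{MS}). By irreducibility it is enough to check this on $\omega_1$ and
on an anti-self-dual form of one quaternionic line.

An \emph{instanton bundle} is a Hermitian vector bundle $W$ with an analytic
unitary connection whose curvature $R^W$ lies in $S^2E\otimes\End W$. The bundle
$E$ is an example. The class is closed under tensor operations and under taking
parallel subbundles. The pull-back $p^*W$ is holomorphic and is trivial on
twistor lines, and we put $W(j)=p^*W\otimes\cO(j)$. On a simply connected
orbifold, a locally abelian instanton bundle is a parallel sum of line bundles.

\begin{prop}[\cite{Sa,MS,NT}]\label{penrose}
Let $U$ be a chart of $M$.

\noindent{\rm(i)} The holomorphic sections of $p^*W$ over $p^{-1}(U)$ are the
parallel sections of $W$ over $U$.

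\noindent{\rm(ii)} The contact form identifies the holomorphic contact vector
fields on $p^{-1}(U)$ with the holomorphic sections of $L$. Lifting to $Z$
identifies both with the complexified Killing fields on $U$.
\end{prop}

Explicitly, a section of $L$ which is holomorphic on the fibres of $p$ is a
section $s$ of $S^2H$. It is holomorphic exactly when $s$ solves the first order
twistor equation. The divergence of $s$ is then a Killing field $\xi$, and $s$ is
a constant multiple of the $S^2H$-component of $\nabla\xi$. These implications
come from differentiating the equation and using the Ricci identity, so they
also hold for formal power series.

\begin{lem}\label{formal}
Let $F$ be $L$ or the pull-back of an instanton bundle $W$. Every holomorphic
section of $F$ on the formal neighbourhood of a twistor line $\ell$ is the
expansion of a holomorphic section defined near $\ell$.
\end{lem}

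\begin{proof}
Let $x=p(\ell)$. The formal section is holomorphic along the fibres, so it is a
formal power series at $x$ with values in $W$ or $S^2H$. By the above it
determines, and is determined by, a formal parallel section for an analytic
connection, namely that of $W$ or the Kostant connection. Transport the value at
$x$ along radial lines. This gives an analytic section with the same Taylor
series, which is therefore parallel. Now apply Proposition \ref{penrose}.
\end{proof}

\begin{lem}\label{flat}
Suppose that $X$ has a nonzero local parallel vector field, or that $\cO(1)$ has
a nonzero holomorphic section near a twistor line. Then $\widetilde M=\HH P^m$.
\end{lem}

\begin{proof}
A local parallel field $v$ extends to $\widetilde X$. On the compact link of
$\widetilde X$, the nonzero function $f=g(v,e)$ satisfies $\nabla df=-fg$.
Obata's argument \cite{Ob}, in a chart around a maximum of $f$, shows that the
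link has constant curvature $1$ there. By analyticity $X$ is flat, and so
$\widetilde M=\HH P^m$.

A section of $\cO(1)$ over $p^{-1}(U)$ is an $I_1$-holomorphic function $s$ on
$U\times\HH^*$ which is linear on the fibres. The $\HH$-valued function
$q(x)=s(x)-\overline{s(jx)}\,j$ is $I_1$-holomorphic and $\HH$-linear on the
fibres. Since $Sp(1)$ rotates the complex structures, $q$ is holomorphic for all
of them. Its Hessian $B$ therefore satisfies
$ijB(v,w)=B(I_1v,I_2w)=jiB(v,w)$. Hence $B=0$, and the gradient of
$\operatorname{Re}s$ is parallel.
\end{proof}

Finally, let $N\subset M$ be a quaternionic suborbifold of dimension $4k>0$. It
is totally geodesic \cite{Gr}, and it is positive quaternionic K\"ahler if
$k\ge2$. There is a parallel splitting $E|_N=E_N\oplus V$, where $V\cong V^*$ is
a symplectic instanton bundle of rank $2(m-k)$. Put $X_N=\pi^{-1}(N)$ and
$Z_N=p^{-1}(N)$. The normal bundle of $Z_N$ is $V(1)$, so its ideal sheaf $\cI$
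satisfies
\begin{equation}\label{conormal}
\cI^j/\cI^{j+1}\cong (S^jV)(-j).
\end{equation}
A Killing field $\xi$ which vanishes on $N$ is determined by $\nabla\xi|_N$. This
is a section of $\fsp(V)$, and it is parallel because
$\nabla_v\nabla\xi=R(v,\xi)$.

\section{Torus actions and quaternionic K\"ahler quotients}

\noindent{\bf a. Facets}
\medskip

Let a torus $T$ of rank $r$ act isometrically on $M$ with finite kernel. Each
$\xi\in\ft$ lifts to a triholomorphic Killing field on $X$ commuting with
$\HH^*$. The moment map $\mu:X\to\Hom(\ft,\im\HH)$ has components
\[
\mu_a^\xi=\tfrac12g(\xi,I_ae),\qquad d\mu_a^\xi=-g(I_a\xi,\cdot).
\]
The basic example is $\HH$, with complex structures acting on the left and the
circle acting by $q\mapsto qe^{it}$. Its moment map is $\nu(q)=\frac12qi\bar q$,
which induces a homeomorphism $\HH/S^1\cong\im\HH$.

Since $\mu$ is $T$-invariant, the tangent space of an orbit and its images under
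$I_1,I_2,I_3$ are mutually orthogonal. Hence
\begin{equation}\label{bound}
r\le m+1.
\end{equation}

For $x\in X$ let $\ft_x\subset\ft$ consist of the fields vanishing at $x$. A
\emph{facet} is a component of the zero set in $X$ of a nonzero $u\in\ft$, such
that only the multiples of $u$ vanish identically on this component. We call $u$
a \emph{generator} of the facet. It spans the Lie algebra of a circle. By
compactness there are finitely many facets.

A facet has the form $X_N$ for a quaternionic suborbifold $N$, which we also call
a facet. A subtorus of rank $r-1$ complementary to $u$ acts on $X_N$ with finite
kernel, so
\begin{equation}\label{facetdim}
\dim N\ge4(r-2).
\end{equation}
For a facet of codimension $4$ we always scale $u$ so that its normal weights
are $\pm1$. It is then a rational vector of $\ft$.

\begin{lem}\label{span}
The generators of the facets through $x$ span $\ft_x$. If all facets have
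codimension $4$, these generators form a basis of $\ft_x$.
\end{lem}

\begin{proof}
The algebra $\ft_x$ acts faithfully on $T_xX\cong\HH^{m+1}$, with weights
$\pm\beta_0,\dots,\pm\beta_m$. Choose a basis of $\ft_x^*$ among the $\beta_j$,
and let $\{\xi_i\}$ be the dual basis. The weights vanishing on $\xi_i$ span a
hyperplane, so $\xi_i$ generates a facet through $x$.

If these facets have codimension $4$, each of the remaining $\beta_j$ vanishes on
all the $\xi_i$, and so is zero. An element of $\ft_x$ on which just one
$\beta_j$ is nonzero is then a multiple of some $\xi_i$. Thus no other facet of
codimension $4$ passes through $x$.
\end{proof}

For circle actions on manifolds, the next two lemmas are due to Battaglia
\cite{Ba} and Fang \cite[Lemma 3.7]{Fa} respectively.

\begin{lem}\label{conn}
If $1\le r\le m$, then $\mu^{-1}(0)$ is nonempty and connected.
\end{lem}

\begin{proof}
Embed the variety underlying $Z$ by a power $L^b$. The weights of $T$ on
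$H^0(Z,L^b)$ span $\ft^*$, and the real structure makes them symmetric about $0$.
So a general point of $Z$ is stable, and $Y=Z/\!/T_\C$ is an irreducible
projective variety of dimension $2m+1-r$. By the Kempf--Ness correspondence (see
\cite{HL} for complex spaces), $Y$ is homeomorphic to
$\mu_1^{-1}(0)/(T\times\C^*)$.

The $r$ components of $\mu_2+i\mu_3$ are invariant sections of $L$. Suitable
powers of them descend to sections of a very ample line bundle on $Y$. Thus
$\mu^{-1}(0)/(T\times\C^*)$ is a linear section of $Y$ cut out by $r<\dim Y$
equations. Such a section is nonempty and connected \cite[Theorem 3.3.3]{La}.
The lemma follows because $T\times\C^*$ is connected.
\end{proof}

\begin{lem}\label{zero}
A facet of codimension $4$ with generator $u$ is the whole zero set of $\mu^u$.
\end{lem}

\begin{proof}
The map $\mu^u$ vanishes on the facet. On a normal slice $\HH$ it equals
$\nu(q)+O(|q|^3)$, and $|\nu(q)|=\frac12|q|^2$. So the facet is open and closed
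in the zero set. That set is connected, by Lemma \ref{conn} applied to the circle
generated by $u$.
\end{proof}

The next proof compares the moment polytope with the weights at its vertices, a
technique used for contact manifolds in \cite{BWW}.

\begin{prop}\label{codim4}
If $2\le r\le m$ and every facet has codimension $4$, then
$\widetilde M=\HH P^m$.
\end{prop}

\begin{proof}
For a fixed point $z\in Z$ of $T$, let $\alpha_z\in\ft^*$ be the weight of $L_z$.
Then $\ft_x=\ker\alpha_z$ for $x\in X$ above $z$. The convex hull $\Delta$ of the
$\alpha_z$ is the moment polytope of the K\"ahler orbifold $Z$ \cite{LT}. It has
dimension $r$, and $\Delta=-\Delta$ because of the real structure.

Let $N_1,\dots,N_d$ be the facets, with generators $u_1,\dots,u_d$. By Lemmas
\ref{conn} and \ref{zero} they have a common point, so the $u_i$ are linearly
independent by Lemma \ref{span}. By the same lemma, each $\ker\alpha_z$ is
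spanned by some of the $u_i$. As $\Delta$ has two non-proportional vertices, the
$u_i$ form a basis of $\ft$. Let $\varepsilon_1,\dots,\varepsilon_r$ be the dual
basis. Each $\alpha_z$ is a multiple of some $\varepsilon_i$, and therefore
\[
\Delta=\operatorname{conv}(\pm a_1\varepsilon_1,\dots,\pm a_r\varepsilon_r),
\qquad a_i>0.
\]

We claim that $a_1=2$. Take $z$ with $\alpha_z=a_2\varepsilon_2$. Then
$z\in Z_{N_1}$ by Lemma \ref{zero}. The normal bundle $V(1)$ of $Z_{N_1}$ has
rank two and determinant $L$. So its weights $\beta_\pm$ at $z$ satisfy
\[
\beta_\pm(u_1)=\pm1,\qquad \beta_++\beta_-=a_2\varepsilon_2 .
\]
All other weights of $T_zZ$ vanish on $u_1$.

The preimage of an edge of $\Delta$ at $\alpha_z$ is a connected suborbifold
through $z$, on which $T$ acts through a circle. Hence each such edge is parallel
to a nonzero weight of $T_zZ$. The edges leading to $\pm a_1\varepsilon_1$ must
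then be parallel to $\beta_+$ and $\beta_-$, in some order. Since
$(\beta_++\beta_-)(u_2)>0$, this gives
$\beta_\pm=\pm\varepsilon_1+(a_2/a_1)\varepsilon_2$. Adding the two weights
proves the claim.

For a sufficiently divisible $b>0$, choose a $T$-eigensection $f$ of
$L^b=\cO(2b)$ which is nonzero at a fixed point of weight $2\varepsilon_1$. Its
weight under $u_1$ has absolute value $2b$. Near any point of $Z_{N_1}$, choose a
$u_1$-invariant frame of $L$ and holomorphic coordinates $(y,\zeta_+,\zeta_-)$
which linearize $u_1$. Here $y$ is invariant and $\zeta_\pm$ have opposite
weights of absolute value $1$. After interchanging $\zeta_\pm$ if necessary,
\[
f=\zeta_+^{2b}\,h(y,\zeta_+\zeta_-)
\]
with $h$ holomorphic.

Let $j\ge2b$ be the order of vanishing of $f$ along $Z_{N_1}$. By
\eqref{conormal}, the leading term of $f$ is a nonzero section of
$(S^jV)(2b-j)$. Choose a twistor line $\ell\subset Z_{N_1}$ on which it does not
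vanish identically. As $V$ is trivial on $\ell$, we have $j=2b$ and the leading
term has no zeros on $\ell$. So $h$ is a unit at every point of $\ell$, and near
$\ell$ the section $f$ is locally a $2b$-th power. The line $\ell$ has
arbitrarily small simply connected neighbourhoods, and on one of them the local
roots patch to a section of $\cO(1)$. Now apply Lemma \ref{flat}.
\end{proof}

\medskip
\noindent{\bf b. Toric quotients}
\medskip

We recall the torus quotients of \cite{GL,BGM1,BD}. Let $u=(u_1,\dots,u_d)$,
$d\ge n$, be rational vectors in $\R^n$, any $n$ of which form a basis. Let
$K\subset T^d$ be the subtorus whose Lie algebra $\fk$ is the kernel of the map
$\R^d\to\R^n$ defined by $u$. Put
\[
\Sigma(u)=\{(\lambda,q)\in\Hom(\R^n,\im\HH)\times\HH^d:\
\lambda\ne0,\ \lambda(u_i)=\nu(q_i)\text{ for all }i\}.
\]
Projection to $q$ identifies $\Sigma=\Sigma(u)$ with the zero set in
$\HH^d\setminus0$ of the moment map of $K$. The sets $A=\{i:q_i=0\}$ which occur
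on $\Sigma$ are exactly those with $|A|\le n-1$. For these $\fk\cap\R^A=0$, so
$K$ acts locally freely and $\Sigma$ is smooth. For $n\ge3$,
\[
M(u)=\Sigma/(K\times\HH^*)
\]
is a positive quaternionic K\"ahler orbifold of dimension $4(n-1)$, the
quaternionic K\"ahler quotient of $\HH P^{d-1}$ by $K$. Its Swann bundle is
$X(u)=\Sigma/K$, on which $T^d/K$ acts with moment map $\lambda$.

The next lemma is closely related to the computation of Betti numbers in
\cite{Bi2}.

\begin{lem}\label{top}
We have $\widetilde H^j(\Sigma;\R)=0$ for $j\le2n-2$. If $n\ge2$, then $\Sigma$
is simply connected.
\end{lem}

\begin{proof}
If $n=1$, then $\Sigma$ is a torus bundle over $\R^3\setminus0$ and is connected.
If $d=n$, then $\Sigma=\HH^n\setminus0$. Otherwise we use induction on $d$. The
circle which rotates $q_d$ acts semifreely on $\Sigma$. Its orbit space is
$\Sigma'=\Sigma(u_1,\dots,u_{d-1})$. Its fixed set $\Sigma''$ is the space
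associated with the images of $u_1,\dots,u_{d-1}$ in $\R^n/\R u_d$. In the Gysin
sequence
\[
\widetilde H^j(\Sigma')\to\widetilde H^j(\Sigma)\to H^{j-1}(\Sigma',\Sigma'')
\]
both outer terms vanish for $j\le2n-2$, by induction.

The open set where all $q_i\neq0$ has a complement of codimension $4$. It is a
principal $T^d$-bundle over the complement of finitely many linear subspaces of
codimension $3$, and this base is simply connected. So $\pi_1(\Sigma)$ is
generated by orbits of the coordinate circles. For $n\ge2$ each of these circles
has a fixed point, so its orbits are null-homotopic.
\end{proof}

In particular $M(u)$ and $X(u)$ are simply connected. When $X$ is smooth, the
following result is due to Bielawski \cite{Bi}, whose method we adapt.

\begin{thm}\label{toric}
If $M$ is toric, then $\widetilde M$ is isometric to some $M(u)$ with $n=m+1$.
\end{thm}

\begin{proof}
We may assume that $M=\widetilde M$ and that $T$ has rank $n=m+1$. By
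\eqref{facetdim} all facets have codimension $4$. Call them $X_1,\dots,X_d$, with
generators $u_1,\dots,u_d$.

First, $\mu$ has no zeros. By the proof of Lemma \ref{span}, the common zero set
of $\ft_x$ has dimension $4(n-\dim\ft_x)$ at $x$. Its tangent space is therefore
spanned by the vectors $\xi$ and $I_a\xi$, $\xi\in\ft$. This space contains
$e\ne0$, which is orthogonal to every $\xi$. So some $g(e,I_a\xi)$ is nonzero,
that is, $\mu(x)\ne0$. By homogeneity, $\mu$ is a proper map to
$\Hom(\ft,\im\HH)\setminus0$.

Let $D$ be the set of $\lambda\neq0$ with all $\lambda(u_i)\ne0$. It is simply
connected. By Lemmas \ref{span} and \ref{zero},
$\mu^{-1}(D)=X\setminus\bigcup X_i$ is connected and $T$ acts locally freely on
it. So $\mu^{-1}(D)/T\to D$ is a proper local homeomorphism, hence a
homeomorphism. By properness $\mu$ attains every nonzero value.

Suppose that some of the $u_i$ span a proper subspace of $\ft$. Then a nonzero
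$\lambda$ vanishes on them, so their facets meet, and they are linearly
independent by Lemma \ref{span}. It follows that any set of at most $n$ of the
$u_i$ is linearly independent.

Let $\Phi:D\to S^2\ft$ be the inverse of the Gram matrix of the Killing fields.
We use two local facts about hyperk\"ahler $4n$-manifolds with a locally free
tri-Hamiltonian $\R^n$-action (\cite{HKLR}, \cite[\S\S1--2]{Bi}). The function
$\Phi$ is harmonic on each affine $3$-space $\lambda+v\otimes\im\HH$, $v\in\ft^*$,
and it determines the hyperk\"ahler structure locally. We claim that
\begin{equation}\label{GH}
\Phi(\lambda)=\sum_{i=1}^d\frac{u_i\otimes u_i}{2|\lambda(u_i)|}.
\end{equation}

Let $\Psi$ be the difference of the two sides. Consider a point which lies on
$X_i$ and on no other facet, and let $\delta$ be the distance to $X_i$. Near this
point, $|u_i|^2$ and $2|\mu^{u_i}|$ are both $\delta^2+O(\delta^3)$. For
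$\xi\in\ft$, the function $g(u_i,\xi)$ is $u_i$-invariant and vanishes on $X_i$,
so it is $O(\delta^2)$. On a complement of $u_i$ the Gram matrix remains positive
definite. Inverting the Gram matrix gives
\[
\Psi=O(\delta^{-1})=O(|\lambda(u_i)|^{-1/2}).
\]

A general $3$-space $\lambda+v\otimes\im\HH$ meets the $d$ excluded subspaces in
$d$ distinct points. By the estimate and the properness of $\mu$, these points
are removable singularities of the harmonic function $\Psi$. Moreover $\Psi$
tends to $0$ at infinity on this $3$-space, because it is homogeneous of degree
$-1$ and $v\otimes S^2\subset D$. Hence $\Psi=0$, which proves \eqref{GH}.

Since $\Phi$ is positive definite, $d\ge n$, and $M(u)$ is defined. The facets of
$X(u)$ are the sets $\{q_i=0\}$, with generators $u_i$. So \eqref{GH} holds for
$X(u)$ too, and $X$ and $X(u)$ are locally isomorphic hyperk\"ahler orbifolds.
Under such an isomorphism, the difference of their Euler fields is parallel. If
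it is nonzero, Lemma \ref{flat} gives $M=\HH P^m$, which is the quotient with
$d=n$. If it is zero, the isomorphism respects the local $\HH^*$-actions and
induces a local isometry between $M$ and $M(u)$. This extends globally by
analytic continuation.
\end{proof}

\begin{lem}\label{hered}
Let $M$ be toric, and let $N$ be a facet of dimension $4k\ge8$ for any torus
acting on $M$. Then $N$ is toric and $V$ is locally abelian.
\end{lem}

\begin{proof}
Pass to $\widetilde M$ and a component of the preimage of $N$. The given torus
then lies in a torus of rank $m+1$, which preserves $N$. By \eqref{bound} for $N$,
the subalgebra of its Lie algebra which vanishes on $N$ has dimension at least
$m-k$. This subalgebra embeds in the parallel sections of $\fsp(V)$. So it has
dimension exactly $m-k$, and it is a Cartan subalgebra of $\fsp(V)$ commuting
with the holonomy. Both assertions follow.
\end{proof}

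\begin{lem}\label{vanish}
If $M$ is toric and $W$ is a locally abelian instanton bundle, then
$H^1(Z,W(j))=0$ for every integer $j$.
\end{lem}

\begin{proof}
Cohomology injects under finite coverings. So we may assume that $M$ is simply
connected and $W$ is a line bundle. If the ineffective part of the local groups
acts nontrivially on $W(j)$, its sheaf of sections is zero. Otherwise, by Theorem
\ref{toric}, $W(j)$ is a holomorphic line bundle on the twistor space of some
$M(u)$ with $n=m+1\ge3$.

Write the coordinates of $\HH^d$ as pairs $(z_i,w_i)\in\C^2$, and let
\[
C=\{(z,w)\in\C^{2d}:(z_1w_1,\dots,z_dw_d)\in\fk^\perp\otimes\C\}.
\]
This is a complete intersection of dimension $d+n$. By Kempf--Ness,
$C^\circ=K_\C\cdot\Sigma$ is the Zariski open set of nonzero $K_\C$-stable points
of $C$. It is smooth and diffeomorphic to $\Sigma\times\fk$, and the twistor
space is $C^\circ/(K_\C\times\C^*)$ (see \cite{HKLR,BD}).

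Consider a point of $C$ at which some $z_iw_i\ne0$. The set $A$ of indices with
$z_iw_i=0$ has at most $n-1$ elements, so $\fk\cap\R^A=0$. No nontrivial
one-parameter subgroup of $K_\C$ has a limit at this point, which is thus stable.
Hence $C\setminus C^\circ$ lies in $\{z_iw_i=0\text{ for all }i\}$ and has
dimension at most $d$.

Scheja's theorem \cite{Sc} states that removing an analytic subset of dimension
at most $\operatorname{depth}\cO-3$ does not change $H^1(\cO)$. Here $C$ is Stein
and has depth $d+n\ge d+3$, so $H^1(C^\circ,\cO)=0$. Lemma \ref{top} gives
$H^2(C^\circ;\mathbb Z)=0$. Thus the pull-back of $W(j)$ to $C^\circ$ is
holomorphically trivial and has no $H^1$. By the Leray sequence, neither has its
direct image on $Z$. Averaging over $K\times S^1$ exhibits $W(j)$ as a direct
summand of this direct image.
\end{proof}

\section{Proof of Theorem \ref{ext}}

In this section $N\subset M$ is a toric quaternionic suborbifold of dimension
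$4k\ge8$, and $V$ is locally abelian. Let $\cU$ be the universal cover of a
tubular neighbourhood of $N$. It contains the compact orbifold $\widetilde N$.
Write $Z_\cU$ for its twistor space and $\cI$ for the ideal sheaf of
$Z_{\widetilde N}$ in $Z_\cU$. The theorem will follow from the next lemma.

\begin{lem}\label{lift}
Let $F$ be $L$, or the pull-back of an instanton bundle on $M$ whose restriction
to $N$ is locally abelian. Then for every $j\ge0$ the map
\[
H^0(Z_\cU,\cI^jF)\to H^0(Z_{\widetilde N},F\otimes(S^jV)(-j))
\]
is surjective.
\end{lem}

\begin{proof}
For $i>j$ there are exact sequences
\[
0\to F\otimes(S^iV)(-i)\to\cI^jF/\cI^{i+1}F\to\cI^jF/\cI^iF\to0 .
\]
The first term is a twist of a locally abelian instanton bundle on
$\widetilde N$, so it has no $H^1$ by Lemma \ref{vanish}. A given section
therefore lifts to a section $\hat s$ of $\cI^jF$ on the formal neighbourhood of
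$Z_{\widetilde N}$.

Fix a twistor line $\ell$ in $Z_{\widetilde N}$. By Lemma \ref{formal}, some
holomorphic section $s$ near $\ell$ has the same expansion along $\ell$ as
$\hat s$. Since $\cU$ is simply connected, Proposition \ref{penrose} and analytic
continuation extend $s$ to $Z_\cU$. Apply the identity theorem on the connected
orbifold $Z_{\widetilde N}$ to the successive terms of $s-\hat s$ in
$\cI^iF/\cI^{i+1}F$. They all vanish, so $s$ is the required section.
\end{proof}

\begin{lem}\label{horrocks}
An instanton bundle $W$ on $M$ is locally abelian if $W|_N$ is.
\end{lem}

\begin{proof}
Over $\widetilde N$ the bundle $W$ has a parallel endomorphism with distinct
eigenvalues. Lemma \ref{lift}, with $F=p^*\End W$ and $j=0$, extends it to a
parallel endomorphism over $\cU$. By analytic continuation we get one over
$\widetilde M$. The holonomy commutes with it and is therefore abelian.
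\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
By analytic continuation, the Killing fields of $\cU$ form the compact Lie
algebra $\isom(\widetilde M)$. Its complexification is $H^0(Z_\cU,L)$. Let $\fh$
be the subalgebra of fields tangent to $\widetilde N$, and let $\fh_0$ be the
kernel of the restriction map $\fh\to\isom(\widetilde N)$.

We first show that this map is onto. By Lemma \ref{lift} with $j=0$, a section of
$L$ on $Z_{\widetilde N}$ extends to a section $s$ on $Z_\cU$. The normal
component of the contact field of $s$ along $Z_{\widetilde N}$ is a section of
$V(1)$. If $s'$ is a section of $\cI L$, then along $Z_{\widetilde N}$ its contact
field lies in the contact distribution and is dual to $ds'$ under the Levi form.
Its normal component is thus, up to a nonzero constant, the leading term of $s'$
in $H^0(Z_{\widetilde N},V(1))$. By Lemma \ref{lift} with $j=1$, we can choose
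$s'$ so that the contact field of $s-s'$ is tangent to $Z_{\widetilde N}$. Taking
real parts gives the surjectivity.

Next, $\fh_0$ embeds in the Lie algebra $\mathfrak z$ of parallel sections of
$\fsp(V)$ over $\widetilde N$, and $\mathfrak z_\C=H^0(Z_{\widetilde N},S^2V)$.
The contact field of a section of $\cI^2L$ vanishes on $Z_{\widetilde N}$, so
$H^0(Z_\cU,\cI^2L)\subset(\fh_0)_\C$. Lemma \ref{lift} with $j=2$ gives
$\dim\fh_0\ge\dim\mathfrak z$, whence $\fh_0\cong\mathfrak z$. The holonomy of $V$
over $\widetilde N$ lies in a maximal torus of $Sp(m-k)$, so $\mathfrak z$ has
rank $m-k$.

As a subalgebra of a compact Lie algebra, $\fh$ is the direct sum of $\fh_0$ and
an ideal isomorphic to $\isom(\widetilde N)$. It therefore has rank
$(m-k)+(k+1)=m+1$. By \eqref{bound}, $M$ is toric.
\end{proof}

\section{Proof of Theorem \ref{split}}

We need equivariance only infinitesimally. That is, $\ft$ acts on the sections of
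$W$ by commuting Lie derivatives $\mathcal L_\xi$ which preserve the metric and
the connection. Then $\phi^W(\xi)=\mathcal L_\xi-\nabla_\xi$ is a skew-Hermitian
endomorphism with $\nabla\phi^W(\xi)=\iota_\xi R^W$, and
$\tr(R^W+\phi^W(\xi))^2$ is closed in the Cartan model of equivariant cohomology
\cite[Chapter 7]{BGV}.

\begin{lem}\label{key}
Let $M$ be toric, let $T$ have rank $r\ge3$, and let $W$ be a $T$-equivariant
instanton bundle. Suppose that $\phi^W(\xi)$ is a scalar at $\pi(x)$ whenever
$x\in X$ and $\xi\in\ft_x$. Then $\End W$ is flat.
\end{lem}

\begin{proof}
By Theorem \ref{toric} and the conjugacy of maximal tori, we may assume that
$M=M(u)$ and $T\subset T^d/K$, where $n=m+1\ge3$. We use only the characteristic
forms of $W$, so ineffective local groups play no role. Let
$\widehat T\subset T^d$ be the preimage of $T$. Put $G=\widehat T\times Sp(1)$ and
$\Sigma_1=\Sigma\cap S^{4d-1}$.

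Write $R$ and $\phi$ for $R^{\End W}$ and $\phi^{\End W}$. The form
$-\tr(R+\phi)^2$ pulls back to a closed $G$-equivariant form $P$ of degree $4$ on
$\Sigma_1$. By Lemma \ref{top}, $H^j(\Sigma_1;\R)=0$ for $1\le j\le4$, and so
$H^4_G(\Sigma_1;\R)=H^4(BG;\R)$. Thus $P$ is cohomologous to an invariant
polynomial
\[
Q(\eta)+c|a|^2,\qquad(\eta,a)\in\hat\ft\oplus\fsp(1),
\]
where $Q$ is a quadratic form, $c\in\R$, and $|a|^2=-\tr_{\C^2}a^2$.

The $0$-form part of an exact equivariant form, evaluated on $(\eta,a)$, vanishes
at the zeros of the vector field $(\eta,a)$. At each such zero we therefore have
\begin{equation}\label{local}
Q(\eta)+c|a|^2=-\tr\phi(\xi)^2\ge0,
\end{equation}
where $\xi\in\ft$ is the image of $\eta$.

We show that $Q=0$. If $|A|\le n-1$, then $\hat\ft\cap\R^A$ fixes a point of
$\Sigma_1$. By \eqref{local} with $a=0$ and the hypothesis, $Q$ vanishes on
$\hat\ft\cap\R^A$. Now $\hat\ft$ has codimension $n-r$ in $\R^d$, so
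$\R^d=\hat\ft\oplus\R^B$ for some set $B$ of $n-r$ indices. The projections
$\eta_i$ to $\hat\ft$ of the coordinate vectors with $i\notin B$ form a basis of
$\hat\ft$. Any two of them, $\eta_i$ and $\eta_j$, lie in $\R^{B\cup\{i,j\}}$, and
\[
|B\cup\{i,j\}|\le n-r+2\le n-1 .
\]
So $Q$ vanishes on the span of any two basis vectors, and $Q=0$.

Next we show that $c\ge0$. Choose a fixed point $z\in Z$ and $\xi\in\ft$ with
$\alpha_z(\xi)\ne0$. At a point of $X$ above $z$, the field $\xi$ is a nonzero
multiple of $I_1e$. So some $(\eta,a)$ lying over $\xi$, with $a\ne0$, has a zero
on $\Sigma_1$. Then \eqref{local} gives $c\ge0$.

Finally, restrict to the subgroup $K\times Sp(1)$. It acts locally freely on
$\Sigma_1$ with quotient $M$, and $H$ is the bundle associated with the standard
representation of $Sp(1)$. We obtain
\[
[-\tr(R\wedge R)]=c\,[-\tr(R^H\wedge R^H)]\quad\text{in }H^4(M;\R).
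\]
The $2$-form part of $R$ lies in $S^2E$, and that of $R^H$ lies in $S^2H$.
Multiply by $\Omega^{m-1}$ and integrate. By \eqref{sign},
\[
-c_E\|R\|^2=c\,c_H\|R^H\|^2\ge0 .
\]
Hence $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Call the orbifold $M$ and the bundle $W$. We use induction on the rank $w$ of
$W$. There is nothing to prove if $w\le1$, so let $2\le w\le r-2$.

Case (i): on every facet, its generator $u$ acts on $W$ by a scalar $\phi^W(u)$.

By Lemma \ref{span}, the hypothesis of Lemma \ref{key} holds. So $\End W$ is
flat, and the holonomy algebra of $W$ consists of scalars.

Case (ii): on some facet $N$ with generator $u$, the endomorphism $\phi^W(u)$ is
not a scalar.

By \eqref{facetdim}, $\dim N\ge4(r-2)\ge8$. By Lemma \ref{hered}, $N$ is toric
and $V$ is locally abelian. A subtorus of rank $r-1$ acts on $N$ with finite
kernel. Since $u$ vanishes on $N$, the endomorphism $\phi^W(u)$ is parallel
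there. Its eigenbundles are equivariant instanton bundles of rank at most
$w-1\le(r-1)-2$. They are locally abelian by induction, and hence so is $W|_N$.
Lemma \ref{horrocks} now shows that $W$ is locally abelian.
\end{proof}

The bound in Theorem \ref{split} cannot be raised to $r-1$. On $Gr_2(\C^{m+2})$,
with $r=m+1$, the tautological quotient bundle is an instanton bundle of rank $m$
with holonomy $U(m)$.

\section{Proof of Theorem \ref{main}}

Let $T$ be a maximal torus of the isometry group of $M$, and let $r$ be its rank.
We have $r\le m+1$ by \eqref{bound}.

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $r>\frac m2+2$, that is, $m\le2r-5$. Together with $r\le m+1$ this
gives $r\ge4$. By Theorem \ref{toric} it suffices to show that $M$ is toric. We
use induction on $m$.

Case (i): every facet has codimension $4$.

If $r=m+1$, then $M$ is toric. If $r\le m$, then $\widetilde M=\HH P^m$ by
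Proposition \ref{codim4}, and again $M$ is toric.

Case (ii): some facet $N$ has dimension $4k\le4m-8$.

By \eqref{facetdim}, $k\ge r-2\ge2$. A subtorus $T'$ of rank $r-1$ acts on $N$
with finite kernel, and
\[
r-1>\frac{m-2}2+2\ge\frac k2+2 .
\]
So $N$ is toric by induction.

The generator of $N$ acts on $V$ as an invertible parallel section of $\fsp(V)$.
Let $W$ be the sum of its eigenbundles with eigenvalues in $i\R_{>0}$. Then
$V\cong W\oplus W^*$, and $W$ is a $T'$-equivariant instanton bundle of rank
\[
m-k\le(2r-5)-(r-2)=(r-1)-2 .
\]
By Theorem \ref{split}, $W$ is locally abelian, and hence so is $V$. Theorem
\ref{ext} shows that $M$ is toric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sasaki}]
The proof of \eqref{bound} applies to the cone over $S$, so $m\ge3$. The leaf
space $M=S/Sp(1)$ is a positive quaternionic K\"ahler orbifold \cite{BG}, and the
automorphism group of $S$ acts on it with finite kernel. By Theorems \ref{main}
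and \ref{toric}, $\widetilde M=M(u)$ with $n=m+1$. A $3$-Sasakian structure is
locally determined by its leaf space, so $S$ and $\Sigma_1/K$ are locally
isomorphic. Both are simply connected and effective, so they are isomorphic
orbifolds by analytic continuation. In particular $K$ acts freely on $\Sigma_1$.

It remains to show that $l=\dim K\le1$ when $m\ge4$. This is the mod $2$
obstruction of \cite{BGM2}, and the proof is short. The elements of order at most
$2$ in $K$ form an $l$-dimensional subspace of $(\mathbb Z/2)^{n+l}$. An element
with at most $n-1$ nonzero entries fixes a point of $\Sigma_1$. So every nonzero
element has at least $n$ nonzero entries.

If $l\ge2$, there is a $2$-dimensional subspace supported on the first $n+2$
coordinates. Its three nonzero elements have at most $2(n+2)$ nonzero entries in
total. Thus $3n\le2n+4$, that is, $m\le3$.
\end{proof}

\begin{thebibliography}{ORSW}

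\bibitem[Ba]{Ba} F. Battaglia, \emph{Circle actions and Morse theory on
quaternion-K\"ahler manifolds}, J. London Math. Soc. 59 (1999).

\bibitem[BGV]{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat kernels and
Dirac operators}, Springer, 1992.

\bibitem[Bi]{Bi} R. Bielawski, \emph{Complete hyperk\"ahler $4n$-manifolds with a
local tri-Hamiltonian $\R^n$-action}, Math. Ann. 314 (1999); arXiv:math/9808134.

\bibitem[Bi2]{Bi2} R. Bielawski, \emph{Betti numbers of $3$-Sasakian quotients of
spheres by tori}, Bull. London Math. Soc. 29 (1997).

\bibitem[BD]{BD} R. Bielawski, A. Dancer, \emph{The geometry and topology of toric
hyperk\"ahler manifolds}, Comm. Anal. Geom. 8 (2000).

\bibitem[BG]{BG} C. Boyer, K. Galicki, \emph{$3$-Sasakian manifolds}, Surveys in
Differential Geometry VI (1999); arXiv:hep-th/9810250.

\bibitem[BGM1]{BGM1} C. Boyer, K. Galicki, B. Mann, \emph{The geometry and
topology of $3$-Sasakian manifolds}, J. Reine Angew. Math. 455 (1994).

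\bibitem[BGM2]{BGM2} C. Boyer, K. Galicki, B. Mann, \emph{A note on smooth toral
reductions of spheres}, Manuscripta Math. 95 (1998).

\bibitem[BWW]{BWW} J. Buczy\'nski, J. Wi\'sniewski, with an appendix by A. Weber,
\emph{Algebraic torus actions on contact manifolds}, J. Differential Geom. 121
(2022); arXiv:1802.05002.

\bibitem[CS]{CS} D. Calderbank, M. Singer, \emph{Toric self-dual Einstein metrics
on compact orbifolds}, Duke Math. J. 133 (2006).

\bibitem[DGLS]{DGLS} J. Daura Serrano, A. Gohr, M.-A. Lawn, T. Schedler, \emph{The
LeBrun--Salamon conjecture is true in dimensions up to $56$}, arXiv:2610.06336.

\bibitem[Fa]{Fa} F. Fang, \emph{Positive quaternionic K\"ahler manifolds and
symmetry rank: II}, arXiv:math/0402124.

\bibitem[Fu]{Fu} B. Fu, \emph{The classification of Fano contact manifolds
revisited}, arXiv:2611.01423.

\bibitem[GL]{GL} K. Galicki, H. B. Lawson, \emph{Quaternionic reduction and
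quaternionic orbifolds}, Math. Ann. 282 (1988).

\bibitem[Gr]{Gr} A. Gray, \emph{A note on manifolds whose holonomy group is a
subgroup of $Sp(n)\cdot Sp(1)$}, Michigan Math. J. 16 (1969).

\bibitem[HL]{HL} P. Heinzner, F. Loose, \emph{Reduction of complex Hamiltonian
$G$-spaces}, Geom. Funct. Anal. 4 (1994).

\bibitem[HKLR]{HKLR} N. Hitchin, A. Karlhede, U. Lindstr\"om, M. Ro\v cek,
\emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108 (1987).

\bibitem[HLW]{HLW} Z. Hu, K. Liu, X. Wan, \emph{Transverse rational curves and the
LeBrun--Salamon conjecture}, arXiv:2610.10410.

\bibitem[Ka]{Ka} T. Kaneyama, \emph{Torus-equivariant vector bundles on projective
spaces}, Nagoya Math. J. 111 (1988).

\bibitem[Ki]{Ki} J. H. Kim, \emph{On positive quaternionic K\"ahler manifolds with
certain symmetry rank}, Israel J. Math. 172 (2009).

\bibitem[KN]{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of differential
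geometry I}, Interscience, 1963.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem[LS]{LS} C. LeBrun, S. Salamon, \emph{Strong rigidity of positive
quaternion-K\"ahler manifolds}, Invent. Math. 118 (1994).

\bibitem[LT]{LT} E. Lerman, S. Tolman, \emph{Hamiltonian torus actions on
symplectic orbifolds and toric varieties}, Trans. Amer. Math. Soc. 349 (1997).

\bibitem[MS]{MS} M. Mamone Capria, S. Salamon, \emph{Yang--Mills fields on
quaternionic spaces}, Nonlinearity 1 (1988).

\bibitem[Na]{Na} Y. Namikawa, \emph{Towards a characterization of toric
hyperk\"ahler varieties among symplectic singularities II}, arXiv:2603.27454.

\bibitem[NT]{NT} T. Nitta, M. Takeuchi, \emph{Contact structures on twistor
spaces}, J. Math. Soc. Japan 39 (1987).

\bibitem[Ob]{Ob} M. Obata, \emph{Certain conditions for a Riemannian manifold to
be isometric with a sphere}, J. Math. Soc. Japan 14 (1962).

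\bibitem[ORSW]{ORSW} G. Occhetta, E. Romano, L. Sol\'a Conde, J. Wi\'sniewski,
\emph{High rank torus actions on contact manifolds}, Selecta Math. 27 (2021);
arXiv:2004.05971.

\bibitem[OSS]{OSS} C. Okonek, M. Schneider, H. Spindler, \emph{Vector bundles on
complex projective spaces}, Birkh\"auser, 1980.

\bibitem[OA]{OA} OpenAI, \emph{Contact Fano manifolds and the LeBrun--Salamon
conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem[Sa]{Sa} S. Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent.
Math. 67 (1982).

\bibitem[Sc]{Sc} G. Scheja, \emph{Fortsetzungss\"atze der komplex-analytischen
Cohomologie und ihre algebraische Charakterisierung}, Math. Ann. 157 (1964).

\bibitem[Sw]{Sw} A. Swann, \emph{HyperK\"ahler and quaternionic K\"ahler
geometry}, Math. Ann. 289 (1991).

\bibitem[Ye]{Ye} Y.-G. Ye, \emph{The singular LeBrun transform: complex conformal
and contact geometry}, arXiv:2611.21010.

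\end{thebibliography}

\end{document}
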